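# A short proof of the Richard–Zamojski theorem on translated pieces of orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Richard and Zamojski describing the limits of analytically stable translates of a piece of orbit in an $S$-arithmetic homogeneous space. The dynamical inputs are the classification of unipotent-invariant measures and quantitative non-divergence. The linearisation method is replaced by a second use of the estimate which gives tightness. The proof also shows that the subgroup defining the orbit need not be reductive, and that the centralising factor in the focusing criterion can be removed.

## 1. Introduction

### 1.1. Motivations

Let $G/\Gamma$ be an $S$-arithmetic homogeneous space, and let $\mu_\Omega$ be the probability carried by a bounded piece $\Omega\Gamma/\Gamma$ of an orbit of a subgroup $H$. Limits of translates $g_i\mu_\Omega$ govern the counting of integral points on homogeneous varieties [DRS93, EMS96]. They also govern the distribution of Galois orbits inside Hecke orbits of Shimura varieties [RYZ, Part 1]. In the second application $H$ is a $p$-adic group which is not known to be defined over $\mathbb Q$.

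The central result of the volume [RYZ] is the *local focusing theorem* of Richard and Zamojski [RZ, Theorem 3], which determines these limits under a stability hypothesis on $(g_i)$. We reprove it in full, as Theorem 1 below.

### 1.2. Previous work

Eskin, Mozes and Shah [EMS96] treated closed orbits of finite volume in the real case, by combining Ratner's theorem with the linearisation method of Dani and Margulis [DM93]. Zhang [Zha] extended their work to observable $\mathbb Q$-subgroups. Shapira and Zheng [SZ] gave a separate $S$-arithmetic treatment, again by linearisation, for reductive $\mathbb Q$-subgroups containing a maximal torus.

For irrational $H$, the only proof we know is that of [RZ]. It develops $S$-arithmetic linearisation, with singular sets and their self-intersections. It then lifts the limit measure, its ergodic decomposition and the convergence to a covering space. It ends with a boundedness criterion modulo the centraliser of $H$. That criterion rests on the Mostow decomposition [RS] and on its analogue for Bruhat–Tits buildings [RYZ, Part 3].

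### 1.3. The simplifications

Three changes remove these steps.

1. Before taking any limit of measures, we attach to $(g_i)$ the group $D$ fixing the vectors $x$ for which $g_i\Omega x$ stays bounded. The relevant covering space is then known in advance, and no limit has to be lifted.
2. Quantitative non-divergence, applied after a dilation transverse to a linear subspace, gives what linearisation was needed for (Proposition 6).
3. Stability alone produces a unipotent direction in every nontrivial $H$-equivariant quotient of $D$ (Proposition 4). No reductivity or centraliser is involved.

### 1.4. Filiation

Enlarging a unipotent stabiliser by shearing is the strategy of [EMS96] and [RZ], and we keep it. Proposition 3 is a form of the linearised focusing theorem of Richard and Shah [RS, Theorem 1.2]. We prove it with a device of Kempf [Kem78, Lemma 1.1], whose paper they also cite, and we claim no novelty for it. Observable subgroups were used in homogeneous dynamics by Weiss [Wei98] and Zhang [Zha].

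Turning proximity to a subspace into a short lattice vector is the basic mechanism of Kleinbock and Margulis [KM98]. Kim and Oh [KO26, §7] use non-divergence in an exterior power to obtain an avoidance estimate in another problem. We have not seen Proposition 6 used in place of linearisation.

## 2. Setting

### 2.1. The $S$-arithmetic setting

Let $S$ be a finite set of places of $\mathbb Q$ containing $\infty$; see §3.3 for the other case. Put $\mathbb Q_S=\prod_{v\in S}\mathbb Q_v$, and let $\mathbb Z_S$ be the ring of $S$-integers. For a $\mathbb Q$-group $\mathbf P$, write $P=\mathbf P(\mathbb Q_S)$, and write $\mathfrak p$ for its Lie algebra. Fix a connected semisimple $\mathbb Q$-group $\mathbf G$ and a subgroup $\Gamma\subset\mathbf G(\mathbb Q)$ commensurable with $\mathbf G(\mathbb Z_S)$.

The *hull* of a subset of $G$ is the smallest $\mathbb Q$-subgroup $\mathbf P$ such that $P$ contains it. A sequence is *of class* $O(1)B$ if it is a bounded sequence times a sequence in $B$.

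Representations are algebraic and finite-dimensional. In each representation $V$ of $\mathbf G$ over $\mathbb Q$, fix a $\Gamma$-stable $\mathbb Z_S$-lattice $\Lambda$ and a norm on each $V\otimes\mathbb Q_v$. The *content* of $x\in V_S=V\otimes\mathbb Q_S$ is
$$c(x)=\prod_{v\in S}\|x_v\|_v .$$
Every nonzero vector of $\Lambda\simeq\mathbb Z_S^n$ is a $\mathbb Z_S$-multiple of a primitive vector of $\mathbb Z^n$. Hence $c$ is bounded away from $0$ on $\Lambda\smallsetminus\{0\}$, and the vectors of $\Lambda$ of bounded content lie on finitely many lines.

### 2.2. The piece of orbit

Let $H=\prod_v H_v$, where $H_v$ is a Lie subgroup of $\mathbf G(\mathbb Q_v)$ with connected Zariski closure. Let $\Omega\subset H$ be open, relatively compact and Zariski dense. Let $\mu$ be the left Haar measure of $H$ with $\mu(\Omega)=1$, and let $\mu_\Omega$ be the image of $\mu|_\Omega$ in $G/\Gamma$. In [RZ], $H$ is moreover reductive in $G$.

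Every nonempty open subset of $H_v$ is Zariski dense, since finitely many of its translates cover the projection of $\Omega$. By analyticity, a polynomial which is not identically zero on $H_v$ is therefore nonzero almost everywhere.

For a linear map $T$ and a vector $x$, put
$$\|T\Omega x\|_v=\sup_{\omega\in\Omega}\|T_v\omega_vx_v\|_v,\qquad c(T\Omega x)=\sup_{\omega\in\Omega}c(T\omega x).$$
A bounded set $B\subset H_v$ with nonempty interior spans the same space of endomorphisms as $H_v$. So, uniformly in $T$ and $x$,
$$\sup_{h\in B}\|T_vhx_v\|_v\asymp\|T\Omega x\|_v .\tag{2.1}$$
Since $\Omega$ contains a product of nonempty open sets, it follows that
$$c(T\Omega x)\asymp\prod_{v\in S}\|T\Omega x\|_v .\tag{2.2}$$

### 2.3. Analytic stability

A sequence $(g_i)$ in $G$ is *stable* if, for each $v\in S$ and each representation of $\mathbf G$ over $\mathbb Q_v$, there is $\kappa>0$ such that
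$$\|g_i\Omega x\|_v\ge\kappa\|x\|_v\quad\text{for all } i\text{ and all }x.$$
This is hypothesis (H) of [RZ], written one place at a time.

### 2.4. Notations from Ratner theory

A *one-parameter unipotent subgroup* is a group $\exp(\mathbb Q_vX)$ with $X\in\mathfrak g\otimes\mathbb Q_v$ nilpotent. Such a group is divisible, so it lies in every finite-index subgroup of any group containing it. For a subgroup $B\subset G$, let $B^+$ be generated by the one-parameter unipotent subgroups contained in $B$. It is a product over the places.

A $\mathbb Q$-subgroup $\mathbf L$ is of *Ratner class* if it is the hull of $L^+$. Its *Ratner type* $[\mathbf L]$ is its $\Gamma$-conjugacy class. Such a group is connected and has no nontrivial character. Thus $L/(\Gamma\cap L)$ has finite volume [Bor63] and embeds as a closed subset of $G/\Gamma$.

Let $L^\ddagger$ be the closure of $L^+(\Gamma\cap L)$, and let $\mu_{L^\ddagger}$ be the invariant probability on $L^\ddagger\Gamma/\Gamma$. We abbreviate
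$$\nu_L=\int_\Omega\omega\,\mu_{L^\ddagger}\,d\mu(\omega).$$

### 2.5. Notations from focusing

Given $\mathbf L$ of Ratner class, let $\Gamma_{N(L)}$ be its normaliser in $\Gamma$. This group normalises $L^\ddagger$ and fixes $\mu_{L^\ddagger}$. Let $N$ be the group of elements of $G$ which normalise $\mathbf L$ and have determinant $1$ on its Lie algebra. As in [RZ], put
$$M=\bigcap_{h\in H}hLh^{-1},\qquad M^\ddagger=\bigcap_{y\in HN}yL^\ddagger y^{-1},\qquad F=\bigcap_{h\in H}hNh^{-1}.$$

## 3. Statements

### 3.1. The main theorem

**Theorem 1** (Richard–Zamojski, for $H$ reductive). *If $(g_i)$ is stable, then $(g_i\mu_\Omega)$ is tight. Suppose moreover that $g_i\mu_\Omega\to\mu_\infty$, and let $W=\operatorname{Stab}_G(\mu_\infty)^+$.*

**(0) Ratner decomposition.** *There is a Ratner type $[\mathbf L_0]$ such that almost every $W$-ergodic component of $\mu_\infty$ is a translate of $\mu_{L_0^\ddagger}$.*

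*The sequence splits into finitely many subsequences, and for each of them there is $\mathbf L\in[\mathbf L_0]$ with the following properties.*

**(1) Limit formula.** *For some $g_\infty\in G$ and some $n_\infty$ in the closure of $(Z_G(H)\cap F)(\Gamma\cap N)$,*
$$\mu_\infty=g_\infty\int_\Omega\omega\,n_\infty\,\mu_{L^\ddagger}\,d\mu(\omega).\tag{3.1}$$

**(2) Focusing criterion.**

- (a) *The sequence $(g_i)$ is of class $O(1)(Z_G(H)\cap F)M$.*
- (b) *One can write $g_i=b_iz_im_i$ with $(b_i)$ bounded, $z_i\in Z_G(H)\cap F$, $m_i\in M^\ddagger$, and $(z_i)$ of class $O(1)\Gamma_{N(L)}L^\ddagger$.*
- (c) *Take any such factorisation, and any subsequence along which $(b_i,z_i\Gamma_{N(L)}L^\ddagger)$ converges in $G\times(N\Gamma_{N(L)}/\Gamma_{N(L)}L^\ddagger)$. The limit is $(g_\infty,n_\infty\Gamma_{N(L)}L^\ddagger)$ with $n_\infty\in N$, and (3.1) holds for this pair.*

*Moreover, one can take $n_\infty=e$ in (1) and $z_i=e$ in (2b).*

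### 3.2. A normal form

Theorem 1 will be deduced from the following statement.

**Theorem 2.** *Every stable sequence has a subsequence for which there are connected $\mathbb Q_v$-subgroups $\mathbf D_v\subset\mathbf G$, normalised by $H_v$, with the following properties. Write $D=\prod_v\mathbf D_v(\mathbb Q_v)$, and let $\mathbf K$ be the hull of $D$.*

- (i) *In any representation over $\mathbb Q_v$, if $\|g_i\Omega x\|_v$ is bounded along some further subsequence, then $\mathbf D_v$ fixes $x$.*
- (ii) *The group $D^+$ is Zariski dense in $D$, so $\mathbf K$ is of Ratner class. One has $g_i=b_id_i$ with $d_i\in D^+$ and $b_i$ converging to some $g_\infty\in G$.*
- (iii) *One has $g_i\mu_\Omega\to g_\infty\nu_K$.*

### 3.3. Comments

In [RZ], assertion (2c) is printed with $g_i$ in place of $b_i$. The proof there shows that $b_i$ is intended.

The group $\mathbf L$ can be larger than $\mathbf K$, because the shape of $\Omega$ may cause extra invariance. For example, let $\Omega$ be a fundamental domain, up to a null set, for a cocompact lattice in $H=G=\mathrm{SL}_2(\mathbb R)$, and let $g_i=e$. Then $\mathbf K$ is trivial and $\mathbf L=\mathbf G$.

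If $\infty\notin S$, the discreteness of $\Gamma$ forces $\mathbf G(\mathbb R)$ to be compact. One then replaces $G$, $H$ and $\Omega$ by their products with $\mathbf G(\mathbb R)$. Measures on the original space correspond to $\mathbf G(\mathbb R)$-invariant measures on the new one, and the conclusions descend by projection.

Stability is a hypothesis here, as in [RZ]. The construction of stable sequences in [RS] and [RYZ, Part 3] is a separate matter, which we neither use nor reprove.

## 4. Proof of Theorem 1 – Introduction

### 4.1. Quoted results

Let $W=W^+$ be a subgroup of $G$, and let $\mathbf P_g$ be the hull of $g^{-1}Wg$. It is of Ratner class, and $\mathbf P_{g\gamma}=\gamma^{-1}\mathbf P_g\gamma$ for $\gamma\in\Gamma$.

We use two dynamical theorems, on which [RZ] also relies. The appendix derives the forms below from the published statements.

**Theorem R** (Ratner, Margulis–Tomanov, Tomanov). *Let $\nu$ be a $W$-invariant probability on $G/\Gamma$. For $\nu$-almost every $g\Gamma$, the group $P_g^\ddagger$ is open in $P_g$, and the $W$-ergodic component of $\nu$ through $g\Gamma$ is $g\mu_{P_g^\ddagger}$.*

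**Theorem KT** (Kleinbock–Margulis, Kleinbock–Tomanov). *For each representation $V$ of $\mathbf G$ over $\mathbb Q$ there are $C,\alpha>0$ with the following property. Let $T\in\mathrm{GL}(V_S)$ and $0<r\le1$. Suppose that $c(T\Omega w)\ge r$ for every nonzero $w=x_1\wedge\dots\wedge x_q$ with $q\ge1$ and $x_j\in\Lambda$. Then, for all $\varepsilon>0$,*
$$\mu\{\omega\in\Omega:\ c(T\omega x)<\varepsilon\text{ for some }x\in\Lambda\smallsetminus\{0\}\}\le C(\varepsilon/r)^\alpha .$$

We also use three classical facts.

- **Mahler's criterion.** If $V$ is faithful and $\varepsilon>0$, the set of $g\Gamma$ such that $c\ge\varepsilon$ on $g\Lambda\smallsetminus\{0\}$ is compact. See [KT07, Theorem 7.10]; the map from $G/\Gamma$ to the space of lattices is proper.
- **Borel–Tits.** If $\mathbf B$ is a linear algebraic group over $\mathbb Q_v$ in which $\mathbf B(\mathbb Q_v)^+$ is Zariski dense, then $\mathbf B(\mathbb Q_v)^+$ has finite index in $\mathbf B(\mathbb Q_v)$. This is [BT73, 6.14], applied modulo the unipotent radical.
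- **Observability.** Let $\mathbf B\subset\mathbf G$ be a $\mathbb Q_v$-subgroup with $\mathbf G/\mathbf B$ quasi-affine. Then every representation of $\mathbf B$ over $\mathbb Q_v$ embeds in a representation of $\mathbf G$ over $\mathbb Q_v$ [BHM63].

Finally, we recall an elementary remark from [DM93]. Let $A_W^\ell$ be the set of $x\in(\bigwedge^\ell\mathfrak g)_S$ such that $x_v\wedge X=0$ whenever $\exp(\mathbb Q_vX)$ is a one-parameter unipotent subgroup of $W$. For a $\mathbb Q$-subgroup $\mathbf P$ of dimension $\ell$, let $p_P$ generate the $\mathbb Z_S$-module $\Lambda\cap\bigwedge^\ell\mathfrak p$. Then
$$g^{-1}Wg\subset P\iff g\,p_P\in A^\ell_W .\tag{4.1}$$

### 4.2. Structure of the proof

Section 5 constructs $D$ and proves parts (i) and (ii) of Theorem 2, with no dynamics. Section 6 draws tightness and an avoidance principle from Theorem KT. Section 7 proves part (iii). Section 8 deduces Theorem 1.

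## 5. Proof of Theorem 1 – The focusing group

In this section we work at one place $v$. We write $k=\mathbb Q_v$ and omit the index $v$.

### 5.1. Definition

For a representation $V$ over $k$, let $V^b$ be the space of *bounded vectors*, that is, those $x$ with $\sup_i\|g_i\Omega x\|<\infty$. By (2.1), it is $H$-stable. Let $\mathbf D$ be the identity component of the subgroup of $\mathbf G$ which fixes $V^b$ pointwise for every $V$. It is normalised by $H$.

By noetherianity and taking direct sums, a single $V$ suffices in this definition. Hence $\mathbf G/\mathbf D$ is finite over an orbit in a representation, and so is quasi-affine.

Passing to a subsequence can only shrink $\mathbf D$. We pass to one for which $\dim\mathbf D$ is minimal, at each place in turn. No further extraction changes $\mathbf D$, and this is Theorem 2(i).

### 5.2. Focusing

**Proposition 3.** *The sequence $(g_i)$ is of class $O(1)\mathbf D(k)$.*

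*Proof.* Take a single $V$ defining $\mathbf D$, and let $\iota\in\operatorname{Hom}(V^b,V)$ be the inclusion. The group $\mathbf G$ acts by composition on the left, and the stabiliser of $\iota$ contains $\mathbf D$ with finite index. Let $\mathcal O$ be the algebraic orbit of $\iota$. Its boundary $\mathcal Z=\overline{\mathcal O}\smallsetminus\mathcal O$ is Zariski closed. Composition on the right with $h\in H$ preserves $\mathcal O$, because $\iota\circ h=h\iota$. It therefore preserves $\mathcal Z$.

The sequence $(g_i\iota)$ is bounded. Suppose that a subsequence converges to a point $a\in\mathcal Z$. Choose a finite-dimensional $\mathbf G$-stable space of polynomials over $k$ generating the ideal of $\mathcal Z$. Evaluation gives an equivariant polynomial map $\varphi$, into the dual of that space, whose zero set is $\mathcal Z$. Then $\varphi(\iota)\ne0$, whereas
$$g_i\omega\,\varphi(\iota)=\varphi(g_i\iota\circ\omega)\longrightarrow\varphi(a\circ\omega)=0$$
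uniformly for $\omega\in\Omega$. This contradicts stability.

So the closure of $\{g_i\iota\}$ is a compact subset of $\mathcal O(k)$. Orbit maps are submersions in characteristic $0$. Hence they are open, and the $\mathbf G(k)$-orbits are open and closed in $\mathcal O(k)$. Our compact set is therefore contained in $B\iota$ for some compact $B\subset\mathbf G(k)$. ∎

Write $g_i=b_id_i$ with $(b_i)$ bounded and $d_i\in\mathbf D(k)$. The sequence $(d_i)$ is stable and has the same bounded vectors as $(g_i)$.

### 5.3. Creating unipotent elements

**Proposition 4.** *Let $\mathbf D'\subsetneq\mathbf D$ be a normal $k$-subgroup which is normalised by $H$. There are a subsequence and a one-parameter unipotent subgroup $U\subset\mathbf D(k)$, not contained in $\mathbf D'$, with the following property. For each $u\in U$ one can write*
$$d_ih_id_i^{-1}=u_id_i',\qquad h_i\to e\text{ in }H,\quad u_i\to u,\quad d_i'\in\mathbf D'(k).$$

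*Proof.* Let $E_0$ be a faithful representation of $\mathbf D/\mathbf D'$ with determinant $1$. By observability, it embeds in a representation $V$ of $\mathbf G$. The space $E\supset E_0$ of $\mathbf D'$-fixed vectors of $V$ is stable under $\mathbf D$ and $H$. Write $\rho$ for their action on $E$. The kernel of $\rho$ on $\mathbf D$ is $\mathbf D'$. On the Lie algebra $\mathfrak h$ of $H$, consider the linear maps
$$\theta_i:\mathfrak h\to\operatorname{End}(E),\qquad \theta_i(X)=\rho(d_i)\,d\rho(X)\,\rho(d_i)^{-1}.$$

*The sequence $(\theta_i)$ is unbounded.* Suppose that it is bounded. Then conjugation by $\rho(d_i)$ is bounded on the unital algebra generated by $d\rho(\mathfrak h)$. This algebra contains the image of a neighbourhood of $e$ in $H$, hence all of $\rho(H)$ by Zariski density. So the operators $\rho(d_i\omega d_i^{-1})$, for $\omega\in\Omega$, have norms bounded by some $C$. For $x\in E$ we get
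$$\kappa\|x\|\le\|d_i\Omega x\|\le C\|d_ix\| .$$
Thus $\rho(d_i)^{-1}$ is bounded. As the determinant on $E_0$ is $1$, the sequence $\rho(d_i)|_{E_0}$ is bounded too. The second inequality now gives $E_0\subset V^b$. So $\mathbf D$ acts trivially on $E_0$, contradicting $\mathbf D'\ne\mathbf D$.

*Construction of $U$.* Along a subsequence there are therefore $X_i\to0$ in $\mathfrak h$ with $\theta_i(X_i)\to Y\neq0$. The operator $Y$ is nilpotent, because $\theta_i(X_i)$ and $d\rho(X_i)$ have the same characteristic polynomial. For $t\in k$ and $i$ large, put $h_i=\exp(tX_i)\in H$. Then $h_i\to e$, and
$$\rho(d_ih_id_i^{-1}h_i^{-1})=\exp(t\theta_i(X_i))\,\rho(h_i)^{-1}\longrightarrow\exp(tY).$$
To justify this limit when $k$ is $p$-adic, choose a norm on $E$ for which the nilpotent operator $tY$ is small. The exponential series then converges uniformly near $tY$.

The commutators $d_ih_id_i^{-1}h_i^{-1}$ lie in $\mathbf D(k)$. Hence $\exp(kY)\subset\rho(\mathbf D)$. By Jordan decomposition, $Y=d\rho(Y')$ for a nilpotent $Y'$ in the Lie algebra of $\mathbf D$ over $k$. Put $U=\exp(kY')$ and $u=\exp(tY')$.

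The map $\mathbf D(k)\to\rho(\mathbf D)(k)$ is open. So the commutators lie in cosets $y_i\mathbf D'(k)$ with $y_i\to u$. Take $u_i=y_ih_i$. ∎

If the Zariski closure of $\mathbf D(k)^+$ were a proper subgroup of $\mathbf D$, Proposition 4 would give a one-parameter unipotent subgroup of $\mathbf D(k)$ outside it. So $\mathbf D(k)^+$ is Zariski dense, and it has finite index by Borel–Tits. Changing $b_i$ and extracting, we may assume that $d_i\in\mathbf D(k)^+$ and that $b_i$ converges. This proves Theorem 2(ii).

## 6. Proof of Theorem 1 – Tightness and avoidance

We now work at all places together.

**Lemma 5.** *Let $V$ be a representation over $\mathbb Q$.*

- (a) *For any stable sequence there is $\kappa>0$ such that $c(g_i\Omega x)\ge\kappa\,c(x)$ for all $i$ and $x$.*
- (b) *Suppose that Theorem 2(i) holds. If $x\in V(\mathbb Q)$ and $c(g_i\Omega x)$ is bounded along a subsequence, then $\mathbf K$ fixes $x$, and $D$ fixes $hx$ for all $h\in H$.*

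*Proof.* Part (a) follows from (2.2) and stability. For (b), assume $x\ne0$. Each factor in (2.2) is bounded below, so each is bounded above along the subsequence. Thus $D$ fixes $x$. So does $\mathbf K$, since the stabiliser of $x$ is defined over $\mathbb Q$. The last assertion holds because $H$ normalises $D$. ∎

### 6.1. Tightness

Let $V$ be faithful. By Lemma 5(a), applied to its exterior powers, the hypothesis of Theorem KT holds for $T=g_i$ with $r$ independent of $i$. Mahler's criterion shows that $(g_i\mu_\Omega)$ is tight, for every stable sequence.

### 6.2. Avoidance

**Proposition 6.** *Let $\nu$ be a limit point of $(d_i\mu_\Omega)$. Let $V$ be a representation over $\mathbb Q$, and let $A=\prod_vA_v$ be a product of subspaces of the $V\otimes\mathbb Q_v$. Suppose that*
$$\nu\{g\Gamma:\ g\Lambda\cap A\neq\{0\}\}>0 .$$
*Then there is a nonzero $\mathbf K$-stable $\mathbb Q$-subspace $\Delta\subset V$ with $h\Delta\subset A$ for all $h\in H$.*

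*Proof.* Choose $R$ such that the set of $g\Gamma$ for which $g\Lambda\cap A$ contains a nonzero vector of content $<R$ has measure $\eta>0$.

At each place, choose a complement of $A_v$ and a scalar $t_v$ with $|t_v|_v>1$. Let $T_n$ be the identity on each $A_v$ and multiplication by $t_v^n$ on its complement. We use maximum norms in adapted bases, so that $T_n$ decreases no norm in any exterior power.

For each $n$, the set
$$\{g\Gamma:\ c(T_ngx)<R\text{ for some }x\in\Lambda\smallsetminus\{0\}\}$$
is open and has $\nu$-measure at least $\eta$. So it has $d_{i_n}\mu_\Omega$-measure greater than $\eta/2$, for a suitable increasing sequence $(i_n)$.

Fix $s\in(0,1)$ with $C(sR)^\alpha<\eta/2$, and let $s$ act as a scalar at the real place only. The conclusion of Theorem KT fails for $T=sT_nd_{i_n}$, $r=1$ and $\varepsilon=sR$. Its hypothesis must therefore fail. So there is a nonzero wedge product $w_n$ of vectors of $\Lambda$ with
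$$c(d_{i_n}\Omega w_n)\le c(T_nd_{i_n}\Omega w_n)\le s^{-\dim V}.\tag{6.1}$$

By Lemma 5(a), $c(w_n)$ is bounded. After extraction, all the $w_n$ therefore represent the same $\mathbb Q$-subspace $\Delta$, of dimension $q\geq1$. They are $\mathbb Z_S$-multiples of one primitive lattice vector $w\in\bigwedge^q\Delta$, and (6.1) remains true with $w$ in place of $w_n$.

By Lemma 5(b), $\mathbf K$ fixes $w$, so it preserves $\Delta$. Moreover $d_{i_n}\omega w=\omega w$ for $\omega\in\Omega$. Thus (6.1) says that $\prod_v\|T_n\omega w\|_v$ is bounded in $n$. Each factor is bounded below, so each is bounded above. This forces $\omega_vw\in\bigwedge^qA_v$ for every $v$, which means $\omega\Delta\subset A$. By Zariski density the same holds for all $h\in H$. ∎

## 7. Proof of Theorem 1 – The limit measure

We prove Theorem 2(iii). It suffices to show that $d_i\mu_\Omega\to\nu_K$.

Put $\Gamma_K=\Gamma\cap K$. We identify $K/\Gamma_K\subset G/\Gamma_K$ with the closed subset $K\Gamma/\Gamma$ of $G/\Gamma$. So, for $\mathbf P\subset\mathbf K$ of Ratner class, $\mu_{P^\ddagger}$ is also a measure on $G/\Gamma_K$.

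Let $\lambda_\Omega$ be the image of $\mu|_\Omega$ in $G/\Gamma_K$, and put $\lambda_i=d_i\lambda_\Omega$. As $H$ normalises $D\subset K$, the group $D$ preserves each set $hK/\Gamma_K$ with $h\in H$. The measures $\lambda_i$ are therefore carried by the closed set $\overline\Omega K/\Gamma_K$, which maps properly to $G/\Gamma$. By §6.1 they form a tight sequence.

Pass to any subsequence with $\lambda_i\to\lambda$. It suffices to prove that
$$\lambda=\int_\Omega\omega\,\mu_{K^\ddagger}\,d\mu(\omega).\tag{7.1}$$
In this section we put $W=\operatorname{Stab}_D(\lambda)^+$.

### 7.1. The ergodic components come from one normal subgroup

Almost every $W$-ergodic component of $\lambda$ lies over a single point of $G/K$. It is thus carried by one set $hK/\Gamma_K$, which embeds in $G/\Gamma$. By Theorem R, the component through almost every $g\Gamma_K$ is $g\mu_{P_g^\ddagger}$, where $\mathbf P_g\subset\mathbf K$.

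Let $\ell$ be the least value which $\dim\mathbf P_g$ takes on a set of positive measure. On that set, $g\,p_{P_g}\in A_W^\ell$ by (4.1). Apply Proposition 6 to the image of $\lambda$ in $G/\Gamma$. It gives a nonzero $\mathbf K$-stable $\mathbb Q$-subspace $\Delta\subset\bigwedge^\ell\mathfrak g$ with $H\Delta\subset A_W^\ell$. Put
$$\mathfrak a=\{X\in\mathfrak k:\ X\wedge x=0\text{ for all }x\in\Delta\}.$$
This is a $\mathbf K$-stable ideal of $\mathfrak k$, defined over $\mathbb Q$. Its dimension is at most $\ell$, since that is true of the annihilator of any nonzero $\ell$-vector. For every $h\in H$, the inclusions $h\Delta\subset A_W^\ell$ and $h^{-1}Wh\subset K$ show that the one-parameter unipotent subgroups of $h^{-1}Wh$ are tangent to $\mathfrak a$.

Let $\mathbf J$ be generated by the groups $\exp(\mathbb CX)$ with $X\in\mathfrak a\otimes\mathbb C$ nilpotent. It is a connected algebraic group whose Lie algebra lies in $\mathfrak a\otimes\mathbb C$ [Bor91, 2.2 and 7.6]. It is normal in $\mathbf K$. It is defined over $\mathbb Q$, being stable under $\operatorname{Aut}(\mathbb C)$. Embedding each $\mathbb Q_v$ in $\mathbb C$, we see that $h^{-1}Wh\subset J$ for all $h\in H$.

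It follows that $\mathbf P_g\subset\mathbf J$ for all $g\in HK$. But $\dim\mathbf P_g\ge\ell\ge\dim\mathbf J$ almost everywhere. Hence $\mathbf P_g=\mathbf J$ almost everywhere.

### 7.2. Averaging

For a compactly supported continuous function $f$ on $G/\Gamma_K$, write $f^g(x)=f(gx)$ and define
$$\bar f(g\Gamma_K)=\int f(gy)\,d\mu_{J^\ddagger}(y).$$
This is well defined because $\Gamma_K$ normalises $\mathbf J$. The function $\bar f$ is continuous, $\|\bar f\|_\infty\le\|f\|_\infty$, and averaging commutes with $f\mapsto f^g$. By §7.1,
$$\lambda(f)=\lambda(\bar f).\tag{7.2}$$

Let $D_J=D\cap\bigcap_{h\in H}hJh^{-1}$. This algebraic subgroup contains $W$ and is normalised by $D$ and $H$. For $w\in D_J^+$ and $g\in HK$ we have $g^{-1}wg\in J^+$. Therefore
$$\bar f(wx)=\bar f(x)\qquad\text{for } w\in D_J^+,\ x\in HK/\Gamma_K.\tag{7.3}$$
By (7.2) and (7.3), $D_J^+$ preserves $\lambda$. Hence $W=D_J^+$.

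### 7.3. Full invariance

We claim that $W=D^+$. Suppose that their factors differ at some place $v$, and put $k=\mathbb Q_v$. Let $\mathbf D'$ be the Zariski closure of $W_v$. It is normalised by $\mathbf D_v$ and $H_v$. Since $\mathbf D'(k)\subset D_J$, we have $\mathbf D'(k)^+=W_v$. So $\mathbf D'\ne\mathbf D_v$, and $W_v$ has finite index in $\mathbf D'(k)$ by Borel–Tits.

Take $U$ from Proposition 4, and fix $u\in U$. After extraction we can write
$$d_ih_id_i^{-1}=u_i\,a\,w_i,\qquad h_i\to e,\quad u_i\to u,\quad w_i\in W_v,$$
with $a\in\mathbf D'(k)$ independent of $i$. Applying (7.3) to $f^{u_ia}$ gives
$$\lambda_i(\bar f^{\,u_ia})=\lambda_i(\bar f^{\,u_iaw_i})=(d_ih_i\lambda_\Omega)(\bar f).$$
The right side differs from $\lambda_i(\bar f)$ by at most $\|f\|_\infty\,\mu(h_i\Omega\mathbin{\triangle}\Omega)$, which tends to $0$. The left side tends to $\lambda(\bar f^{\,ua})$, because $f^{u_ia}\to f^{ua}$ uniformly. With (7.2), we obtain $\lambda(f^{ua})=\lambda(f)$ for all $f$.

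So the stabiliser of $\lambda$ in $U\mathbf D'(k)$ meets every coset of $\mathbf D'(k)$. It also contains $W_v$, so it has finite index. It therefore contains the divisible group $U$. Then $U\subset W_v\subset\mathbf D'(k)$, contrary to the choice of $U$. This proves the claim.

### 7.4. Conclusion

We now have $D^+\subset J$, so $\mathbf J=\mathbf K$. Since $d_i\in D^+=D_J^+$, formulas (7.2) and (7.3) give
$$\lambda(f)=\lambda(\bar f)=\lim_i\,(d_i\lambda_\Omega)(\bar f)=\lambda_\Omega(\bar f).$$
This is (7.1), and Theorem 2 is proved. As $\mathbf K=\mathbf P_g$ almost everywhere, Theorem R also shows that $K^\ddagger$ is open in $K$. ∎

## 8. Proof of Theorem 1 – Ratner type and focusing criterion

Tightness was proved in §6.1. Assume now that $g_i\mu_\Omega\to\mu_\infty$. From here on $W=\operatorname{Stab}_G(\mu_\infty)^+$, and $\mathbf P_g$ refers to this group.

Call a subsequence *normalised* if it is equipped with data $D,\mathbf K,b_i,d_i,g_\infty$ as constructed for Theorem 2. Every subsequence contains a normalised one. To a normalised subsequence we attach the hull $\mathbf L$ of
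$$\bigcup_{h\in H}(g_\infty h)^{-1}W(g_\infty h).$$
It is of Ratner class. The group $D^+$ preserves $\nu_K=g_\infty^{-1}\mu_\infty$, so $D^+\subset g_\infty^{-1}Wg_\infty$. Hence $\mathbf K\subset\mathbf L$ and $K^\ddagger\subset L^\ddagger$.

### 8.1. Uniqueness of the Ratner type

**Lemma 7.** *For almost every $(\omega,x)\in\Omega\times K^\ddagger$, one has $\mathbf P_{g_\infty\omega x}=\mathbf L$. Moreover $\mu_\infty=g_\infty\nu_L$, and this integral is a decomposition into $W$-ergodic measures.*

*Proof.* The inclusion $\mathbf P_{g_\infty\omega x}\subset\mathbf L$ is clear. For a $\mathbb Q$-subgroup $\mathbf P\subsetneq\mathbf L$, the condition $\mathbf P_{g_\infty\omega x}\subset\mathbf P$ is given by polynomial equations in the pairs $(\omega_v,x_v)$. One of them fails at some point of $H\times\{e\}$. It then fails almost everywhere, by §2.2 and because $K^\ddagger$ is open in $K$ with $\mathbf K$ connected. There are countably many $\mathbf P$, so the first assertion follows.

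By Theorem R, the ergodic component of $\mu_\infty=g_\infty\nu_K$ through $g_\infty\omega x\Gamma$ is, almost surely,
$$g_\infty\omega x\,\mu_{L^\ddagger}=g_\infty\omega\,\mu_{L^\ddagger}.$$
Integrating gives the second assertion. ∎

This proves (0). The type $[\mathbf L]$ is the $\mu_\infty$-almost sure value of $[\mathbf P_g]$. So it is the same for all normalised subsequences, and we denote it by $[\mathbf L_0]$. Put $\ell=\dim\mathbf L_0$.

### 8.2. The finite decomposition

**Lemma 8.** *The indices can be divided into finitely many infinite sets, in each of which all normalised subsequences have the same group $\mathbf L$.*

*Proof.* The function $g\Gamma\mapsto c(g\,p_{P_g})$ is well defined $\mu_\infty$-almost everywhere. Let $R$ be its essential supremum. For any normalised subsequence, $L$ fixes $p_L$, so Lemma 7 gives $R=c(g_\infty\Omega p_L)$. Also, uniformly for $\omega\in\Omega$,
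$$g_i\omega\,p_L=b_i\omega\,p_L\longrightarrow g_\infty\omega\,p_L\in A_W^\ell .\tag{8.1}$$
Lemma 5(a) then gives $c(p_L)\le R/\kappa$. So only finitely many groups $\mathbf L_1,\dots,\mathbf L_r$ occur. Put
$$\varepsilon_i(j)=\bigl|c(g_i\Omega p_{L_j})-R\bigr|+\sup_{\omega\in\Omega}\operatorname{dist}\bigl(g_i\omega\,p_{L_j},A_W^\ell\bigr).$$

Along a normalised subsequence with group $\mathbf L$, we claim that $\varepsilon_i(j)\to0$ if and only if $\mathbf L=\mathbf L_j$. The "if" part is (8.1). Conversely, suppose that $\varepsilon_i(j)\to0$. By Lemma 5(b), $D$ fixes $\omega p_{L_j}$. Thus $g_i\omega p_{L_j}$ tends to $g_\infty\omega p_{L_j}$, and this limit lies in $A_W^\ell$. By (4.1) and the Zariski density of $\Omega$, we get $\mathbf L\subset\mathbf L_j$. The two groups are connected of the same dimension, so they are equal.

Let $j(i)$ minimise $\varepsilon_i(j)$. Every subsequence contains a normalised one, so $\varepsilon_i(j(i))\to0$. By the claim, every normalised subsequence of $\{i: j(i)=j\}$ has group $\mathbf L_j$. Merge those of these sets which are finite into an infinite one. ∎

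### 8.3. Limit formula and focusing criterion

Restrict to one set of Lemma 8, with group $\mathbf L$. Lemma 7 gives (1), with $n_\infty=e$.

For any normalised subsequence we have $D^+\subset M^\ddagger$, because $H$ normalises $D^+$ and $N$ normalises $L^+\supset D^+$. So every subsequence of $(g_iM^\ddagger)$ has a further subsequence converging in $G/M^\ddagger$. The whole sequence is thus of class $O(1)M^\ddagger$. This gives (2a) and (2b), with $z_i=e$.

For (2c), let $f$ be a compactly supported continuous function on $G/\Gamma$, and put $\Phi(g)=(g\mu_{L^\ddagger})(f)$. The function $\Phi$ is bounded, continuous and right invariant under $\Gamma_{N(L)}L^\ddagger$. Along a normalised subsequence, $\Phi(g_i\omega)\to\Phi(g_\infty\omega)$. By Lemma 7 it follows that
$$\int_\Omega\Phi(g_i\omega)\,d\mu(\omega)\longrightarrow\mu_\infty(f)\tag{8.2}$$
along every normalised subsequence, and hence along the whole sequence.

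Now take any factorisation $g_i=b_iz_im_i$ and any subsequence as in (2c). Every point of $N\Gamma_{N(L)}/\Gamma_{N(L)}L^\ddagger$ has a representative in $N$, so the limit has the stated form. Since $z_i$ commutes with $\omega$ and $\omega^{-1}m_i\omega\in L^\ddagger$,
$$\Phi(g_i\omega)=\Phi(b_i\omega z_i)\longrightarrow\Phi(g_\infty\omega n_\infty).$$
Dominated convergence and (8.2) give (3.1). This completes the proof of Theorem 1. ∎

## Appendix. Review of the two quoted theorems

### A.1. Theorem R

The classification of [Rat91, Rat95, MT94] has the following arithmetic form [Tom00, Theorem 2].

*Let $W=W^+$, and let $\nu$ be a $W$-invariant ergodic probability on $G/\Gamma$. There are $\mathbf P$ of Ratner class, a finite-index subgroup $P'\subset P$, and $g\in G$ with $g^{-1}Wg\subset P'$, such that $\nu$ is the invariant probability on the closed orbit $gP'\Gamma/\Gamma$.*

To deduce Theorem R, we may assume that $\nu$ is ergodic. Almost every point has a dense $W$-orbit in the support, and we may take $g$ to represent any such point. Then $\mathbf P_g\subset\mathbf P$, and
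$$P'\Gamma/\Gamma=\overline{g^{-1}Wg\,\Gamma/\Gamma}\subset P_g^\ddagger\Gamma/\Gamma .$$
So countably many cosets of $P_g$ cover $P$, which forces $\mathbf P_g=\mathbf P$.

It follows that $P'\subset P^\ddagger$. The closed subgroup $P^\ddagger$ thus has finite index in $P$, and is open. As $P^+\subset P'$, we also have $P^\ddagger\Gamma/\Gamma\subset P'\Gamma/\Gamma$. The two orbits coincide, and so $\nu=g\mu_{P_g^\ddagger}$.

### A.2. Theorem KT

A function $f$ is *$(C,\alpha)$-good* on a set if, for every ball $B$ in that set and every $\varepsilon>0$, the inequality $|f|<\varepsilon\sup_B|f|$ holds on a proportion at most $C\varepsilon^\alpha$ of $B$. We use the following case of [KT07, Theorem 8.3].

*Let $B$ be a ball in $\prod_v\mathbb Q_v^{n_v}$, let $\phi:3^nB\to\mathrm{GL}_n(\mathbb Q_S)$ be continuous, and let $0<r<1$. Suppose that, for each nonzero wedge product $w$ of vectors of $\mathbb Z_S^n$, the function $c(\phi(\cdot)w)$ is $(C,\alpha)$-good on $3^nB$ and has supremum at least $r$ on $B$. Then, for $\varepsilon\le r$, the lattice $\phi(t)\mathbb Z_S^n$ has a nonzero vector of content $<\varepsilon$ for a proportion at most $C'(\varepsilon/r)^\alpha$ of the points $t\in B$. Here $C'$ depends only on $C$, $n$ and the ambient space.*

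Let $\psi$ be a product of analytic charts of the $H_v$ around a point of $\overline\Omega$, and take $\phi=T\psi$. At each place, the coordinates of $T\psi(t)w$ lie in a finite-dimensional space of analytic functions independent of $T$ and $w$. On a small enough ball, all functions in such a space are good with the same constants; see [KM98, Proposition 3.4] and [KT07, §4]. The same is then true of $c(T\psi(t)w)$, by [KT07, Lemma 2.1 and Corollary 2.3].

By (2.1) and (2.2), the supremum of this function on $B$ is comparable with $c(T\Omega w)$. In the chart, $\mu$ is comparable with the additive Haar measure. Covering $\overline\Omega$ by finitely many sets $\psi(B)$ gives Theorem KT when $\varepsilon/r$ is small. Enlarging $C$ covers the remaining values.
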